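\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ve}{\varepsilon}
\newcommand{\D}{\partial}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\diag}{diag}

\title{A single energy for the stability of\\ transonic steady nozzle flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ohnawa and Suzuki recently proved the nonlinear exponential stability in $H^2$ of the steady quasi-one-dimensional Euler flows that enter a finite nozzle at subsonic speed. These include flows that cross a sonic point and flows that also contain a shock. We give a short, self-contained proof of their theorems. It rests on one explicit quadratic energy, which is positive and strictly dissipated at every point of the nozzle, the sonic point included. The three flow patterns then differ only in the verification that a quadratic form in the boundary values is positive. No smallness condition is placed on the steady flow.
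\end{abstract}

\begin{description}
\item[{\it Keywords:}] nozzle flow; sonic point; standing shock; strict Lyapunov functional.
\item[{\it 2020 Mathematics Subject Classification:}] 35B35, 35L50, 35L67, 35Q31, 76H05
\end{description}

\tableofcontents

\section{Introduction}

The purpose of this article is to give a short proof that steady gas flows through a nozzle of finite length are nonlinearly stable. When the gas enters at subsonic speed, the classical theory \cite{CF} distinguishes three patterns.
\begin{enumerate}[(A)]
\item The flow is subsonic from the inlet to the exit.
\item The flow becomes supersonic at the throat, and a standing shock makes it subsonic again.
\item The flow becomes supersonic at the throat and leaves the nozzle at supersonic speed.
\end{enumerate}
Ohnawa and Suzuki \cite{OS} proved that all three are exponentially stable. The obstacle in (B) and (C) is that a characteristic speed vanishes at the throat. They deal with it by cutting the nozzle in two and using a different energy on each part. We show that one explicit energy is enough.

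\paragraph{Mathematical formulation.}
Let $I=(x_1,x_2)$ with $x_1<0<x_2$. Throughout, the cross section $A$ and the pressure $p$ satisfy
\[
A\in C^3(\bar I),\quad A>0,\qquad p\in C^4(0,\infty),\quad p'>0 .
\]
We write $\rho$, $u$, $m=\rho u$ and $a=\sqrt{p'(\rho)}$ for the density, velocity, momentum and sound speed. In terms of
\[
n:=A\rho,\qquad q:=nu,\qquad \Pi:=qu+Ap(\rho),
\]
the quasi-one-dimensional Euler equations are
\begin{equation}\label{euler}
n_t+q_x=0,\qquad q_t+\Pi_x=A_xp(\rho).
\end{equation}
The boundary conditions are
\begin{equation}\label{bc}
q(t,x_1)=Q>0,\qquad \rho(t,x_2)=\rho_+ ,
\end{equation}
the second being dropped for type (C). For type (B) there is a shock at $x=d(t)$, where
\begin{equation}\label{RH}
\dot d\,\jump{n}=\jump{q},\qquad \dot d\,\jump{q}=\jump{\Pi}
\end{equation}
and the Lax condition $(u-a)(t,d-0)>\dot d>(u-a)(t,d+0)$ hold. Here $\jump{\cdot}$ is the right limit minus the left limit. The first relation in \eqref{RH} is the equation for $d$. Eliminating $\dot d$ gives the boundary condition $\jump{n}\jump{\Pi}=\jump{q}^2$ at the shock.

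Bars denote a stationary solution of this problem, and $\bar M=\bar u/\bar a$ is its Mach number. We always assume that $\inf\bar\rho>0$ and that $\bar\rho$ is $C^3$ on $\bar I$, except at the shock position $\bar d$ for type (B). In that case both branches extend slightly beyond $\bar d$ as $C^3$ stationary solutions; see Section~\ref{S2}.

For types (A) and (C), put $J:=\bar I$ and $x=y$, and delete $\sigma$ from all formulas. For type (B), let $J$ be the disjoint union of $J_1:=[x_1,\bar d]$ and $J_2:=[\bar d,x_2]$. As in \cite{OS}, we fix the shock by setting
\begin{equation}\label{coord}
\sigma(t):=d(t)-\bar d,\qquad x=y+\sigma(t)\chi(y),\qquad \chi(y):=\frac{y-x_i}{\bar d-x_i}\quad(y\in J_i).
\end{equation}
The perturbation is $f(t,y):=(\rho-\bar\rho,m-\bar m)(t,x)$, the $i$-th stationary branch being used on $J_i$. Solutions on $[0,T]$ are sought with $\sigma\in H^3(0,T)$ and
\[
f\in\X(T):=\bigcap_{j=0}^2C^j([0,T];H^{2-j}(J))\subset C^1([0,T]\times J).
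\]
Initial data are called \emph{compatible} if the boundary conditions and their first time derivatives hold at $t=0$, the time derivatives being computed from the equations.

We call a stationary solution \emph{exponentially stable} if there are $\ve_0,c,C>0$ with the following property. All compatible data with $\|f^0\|_{H^2(J)}+|\sigma^0|\le\ve_0$ give rise to a unique global solution, and
\[
\|f(t)\|_{H^2(J)}+|\sigma(t)|\le Ce^{-ct}\bigl(\|f^0\|_{H^2(J)}+|\sigma^0|\bigr)\qquad(t\ge0).
\]
For type (B) we also require $\sigma\in H^3(0,\infty)$ and $f(\cdot,\bar d\pm0)\in H^2(0,\infty)$.

\begin{thm}[Type (A)]\label{ThmA}
A stationary solution with $\bar M<1$ on $\bar I$ is exponentially stable.
\end{thm}

\begin{thm}[Type (C)]\label{ThmC}
Let $A_x(0)=0$ and $A_{xx}(0)>0$. A stationary solution without a shock, with $\bar M<1$ on $[x_1,0)$ and $\bar M>1$ on $(0,x_2]$, is exponentially stable.
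\end{thm}

\begin{thm}[Type (B)]\label{ThmB}
Let $A_x(0)=0$, $A_{xx}(0)>0$, and $A_x(\bar d)>0$, where $\bar d\in(0,x_2)$. A stationary solution with a shock at $\bar d$, with $\bar M<1$ on $[x_1,0)\cup(\bar d,x_2]$ and $\bar M>1$ on $(0,\bar d)$, is exponentially stable.
\end{thm}

These are Theorems 1.1--1.3 of \cite{OS}, in the precise form of Theorems 3.1, 4.1 and 5.1 there. Our hypotheses are slightly weaker: $p$ need not be convex, and we use one derivative less of $p$ and, in the transonic cases, of $A$. As in those theorems, the stationary solution is given. The classification of stationary solutions in \cite[Section 2]{OS} is neither used nor reproved.

\paragraph{Literature review.}
Liu \cite{Liu} found that standing shocks are stable where the nozzle expands. Rauch, Xie and Xin \cite{RXX} proved exponential stability of such shocks in a finite nozzle with supersonic inflow, without smallness conditions on the steady flow. For a smooth sonic transition, Hong, Hsu, Lin and Liu \cite{HHLL} obtained a linear stability result in an infinite nozzle. The nonlinear theorems above are due to Ohnawa and Suzuki \cite{OS}. They join the energy of \cite{RXX} to a weighted energy at an artificial interface upstream of the throat. The mismatch of the two fluxes gives dissipation at that one point. They spread it over the subsonic region by the characteristic method of Rauch and Taylor \cite{RT}, and then iterate over time intervals.

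Our framework comes from boundary control theory. Diagonal weighted energies, applied to a solution and its first two time derivatives, are developed in the book of Bastin and Coron \cite{BC}. Explicit weights for nonuniform \emph{subsonic} steady states were found by Bastin and Coron \cite{BC17} and by Hayat and Shang \cite{HS19,HS21}. Our proof of Theorem~\ref{ThmA} is a variant of their method. A Lyapunov functional containing a shock position appears in \cite{BCHS}, and the way in which $A_x(\bar d)>0$ produces the term $\sigma^2$ in the energy is taken from \cite{RXX,OS}.

The damping of spatial derivatives at a point from which characteristics diverge is used in \cite{OS}. It is the analogue of the red-shift effect of Dafermos and Rodnianski \cite{DR}; see also the damping estimates of Rodrigues and Zumbrun \cite{RZ} for roll waves. The local theory is of a classical kind \cite{LY,IL}, and we include a proof of what we need. To our knowledge, the new ingredient is the weight \eqref{energy}, which carries the Lyapunov method through the sonic point.

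\paragraph{Main ideas of the proof.}
Let $\lambda_\pm:=\bar u\pm\bar a$. In suitably normalized Riemann invariants, the linearized equations are
\[
\D_tv_\pm+\D_x(\lambda_\pm v_\pm)+\kappa\lambda_\mp v_\mp=0
\]
with a single coefficient $\kappa(x)$. They conserve the density $\lambda_+v_+^2-\lambda_-v_-^2$, which is indefinite beyond the throat. We replace it by
\begin{equation}\label{energy}
e^{-\mu/2}\Bigl(\lambda_+v_+^2+\frac{\lambda_-}{\mu-1}\,v_-^2\Bigr),\qquad \mu:=e^{2K(x-x_*)} .
\end{equation}
If $x_*$ is the sonic point, then $\mu-1$ and $\lambda_-$ change sign together, and \eqref{energy} is positive definite. For a subsonic flow we put $x_*$ beyond the exit. In both cases a short computation shows that \eqref{energy} is strictly dissipated at every point as soon as $K>\max|\kappa|$. Applying this same energy to the perturbation and its derivatives gives a differential inequality $\dot{\mathcal E}+c\,\mathcal E\le0$ for the nonlinear problem.

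\paragraph{Organization of the article.}
Section~\ref{S2} constructs the energy. Section~\ref{S3} shows that such an energy implies nonlinear stability if its boundary terms have the right sign. Sections~\ref{S4}--\ref{S6} check this sign for types (A), (C) and (B). The appendices treat traces and local solvability.

\paragraph{Notation.}
We write $\|\cdot\|$ for the spatial $L^2$ norm. A prime on a stationary quantity is its spatial derivative. The positive constants $c$ and $C$ are independent of the time interval and of the small parameter $\ve$ below.

\section{Stationary solutions and the weighted energy}\label{S2}

For $C^1$ solutions with $\rho>0$, the system \eqref{euler} is equivalent to
\begin{equation}\label{cons}
n_t+q_x=0,\qquad u_t+b_x=0,\qquad b:=\frac{u^2}2+\int_1^\rho\frac{p'(\zeta)}{\zeta}\,d\zeta .
\end{equation}
A stationary solution has $\bar q=Q$, so that $\bar u>0$ and $\lambda_+>|\lambda_-|$. Substituting $\bar\rho=Q/(A\bar u)$ into $\bar b'=0$ gives
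\begin{equation}\label{ode}
\lambda_+\lambda_-\bar u'=\bar u\bar a^2A_x/A .
\end{equation}
Where $\lambda_-\ne0$, this is a regular differential equation for $\bar u$ with a $C^2$ right-hand side. By the Lax condition, both branches of a type (B) solution therefore extend beyond $\bar d$ as $C^3$ solutions. We need only one fact about the sonic point.

\begin{lem}\label{sonic}
Under the assumptions of Theorem~\ref{ThmC} or~\ref{ThmB}, we have $\lambda_-'(0)>0$.
\end{lem}

\begin{proof}
Differentiate \eqref{ode} at $x=0$, where $\lambda_-=A_x=0$. This gives $\lambda_+\lambda_-'\bar u'=\bar u\bar a^2A_{xx}/A>0$, so $\lambda_-'(0)\neq0$. Since $\lambda_-$ has the sign of $x$ near $0$, the claim follows.
\end{proof}

\subsection{Diagonal form}

The Riemann invariants $R_\pm:=u\pm\int_1^\rho\zeta^{-1}\sqrt{p'(\zeta)}\,d\zeta$ satisfy
\[
\D_tR_\pm+(u\pm a)\D_xR_\pm\pm auA_x/A=0 .
\]
We set
\[
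r_\pm:=\gamma\,(R_\pm-\bar R_\pm),\qquad \gamma:=(\bar n/\bar a)^{1/2},\qquad \kappa:=-\gamma'/\gamma .
\]
Then
\[
\D_tr_\pm+(u\pm a)(\D_xr_\pm+\kappa r_\pm)+\gamma\,G_\pm(x,R)=0,\qquad G_\pm:=(u\pm a)\bar R_\pm'\pm auA_x/A .
\]
Here $G_\pm(x,\bar R(x))=0$ and $\D_RG_\pm$ is of class $C^2$. By Taylor's formula, $r=(r_+,r_-)^\top$ therefore solves a system
\begin{equation}\label{diag}
r_t+\Lambda(x,r)r_x+B(x,r)r=0,\qquad \Lambda=\diag(u+a,u-a),
\end{equation}
with $\Lambda,B\in C^2$ near $r=0$. The change of unknown $r\mapsto f$ and its inverse are $C^3$ and preserve $0$. Hence
\begin{equation}\label{change}
f=S(x,r)\,r,\qquad r=\tilde S(x,f)\,f
\end{equation}
with $C^2$ matrices $S,\tilde S$. In particular, small $f$ and $r$ have comparable $H^2$ norms, and one belongs to $\X(T)$ if and only if the other does.

We compute $\bar\Lambda:=\Lambda(x,0)$ and $\bar B:=B(x,0)$ by linearizing \eqref{cons}. Let $\delta$ denote the first variation at fixed $x$, and put $v:=\delta r$. Then
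\[
v_\pm=\gamma\,\delta u\pm\gamma^{-1}\delta n,\qquad \delta q=\bar u\,\delta n+\bar n\,\delta u,\qquad \delta b=\bar u\,\delta u+(\bar a^2/\bar n)\,\delta n ,
\]
and consequently
\begin{equation}\label{z}
z_\pm:=\lambda_\pm v_\pm=\gamma\,\delta b\pm\gamma^{-1}\delta q .
\end{equation}
The linearization of \eqref{cons} now reads $\D_tv_\pm=-\gamma(\delta b)_x\mp\gamma^{-1}(\delta q)_x=-\D_xz_\pm-\kappa z_\mp$. Thus
\begin{equation}\label{Bbar}
\bar\Lambda=\begin{bmatrix}\lambda_+&0\\0&\lambda_-\end{bmatrix},\qquad
\bar B=\begin{bmatrix}\lambda_+'&\kappa\lambda_-\\ \kappa\lambda_+&\lambda_-'\end{bmatrix}.
\end{equation}

\subsection{The weight}

For a diagonal matrix $P(x)$, solutions of $v_t+\bar\Lambda v_x+\bar Bv=0$ satisfy the identity $(Pv\cdot v)_t+F_x+Dv\cdot v=0$, where
\begin{equation}\label{FD}
F:=P\bar\Lambda v\cdot v,\qquad D:=P\bar B+\bar B^\top P-(P\bar\Lambda)' .
\end{equation}
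The following proposition is the key step of the paper.

\begin{pro}\label{weight}
Consider a $C^3$ stationary solution on a compact interval, and let $K>\max|\kappa|$. Assume that either
\begin{enumerate}[\rm(i)]
\item $\lambda_-<0$ on the interval, and $x_*$ lies strictly to its right; or
\item $\lambda_-$ has the sign of $x$, $\lambda_-'(0)>0$, and $x_*=0$.
\end{enumerate}
Set
\[
\mu:=e^{2K(x-x_*)},\qquad W:=e^{-\mu/2},\qquad P:=W\diag\Bigl(\lambda_+,\frac{\lambda_-}{\mu-1}\Bigr).
\]
Then $P$ is of class $C^1$, and both $P$ and $D$ are positive definite on the whole interval. For $x\ne x_*$,
\begin{equation}\label{flux}
F=W\Bigl(z_+^2+\frac{z_-^2}{\mu-1}\Bigr)=W\Bigl(4\,\delta q\,\delta b-\frac{\mu}{1-\mu}\,z_-^2\Bigr).
\end{equation}
\end{pro}

\begin{proof}
The function $\ell:=\lambda_-/(\mu-1)$ is positive and $C^1$. This is clear in case (i). In case (ii), $\ell$ is the product of the positive $C^1$ functions $x/(e^{2Kx}-1)$ and $\lambda_-(x)/x=\int_0^1\lambda_-'(\theta x)\,d\theta$. This proves the assertions on $P$.

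For $x\ne x_*$ put $\tilde W:=W/(\mu-1)$, so that $P=\diag(W\lambda_+,\tilde W\lambda_-)$. By \eqref{Bbar},
\[
Dv\cdot v=-W'z_+^2-\tilde W'z_-^2+2\kappa(W+\tilde W)z_+z_- .
\]
Since $\mu'=2K\mu$, we have
\[
-W'=K\mu W,\qquad -\tilde W'=\frac{K\mu(\mu+1)W}{(\mu-1)^2},\qquad W+\tilde W=\frac{\mu W}{\mu-1}.
\]
Using $z_-/(\mu-1)=\ell v_-$, we obtain
\begin{align*}
Dv\cdot v&=\mu W\bigl\{K(\lambda_+v_+)^2+K(\mu+1)(\ell v_-)^2+2\kappa(\lambda_+v_+)(\ell v_-)\bigr\}\\
&\ge\mu W\,(K-|\kappa|)\,(\lambda_+^2v_+^2+\ell^2v_-^2).
\end{align*}
By continuity this also holds at the sonic point. Finally, \eqref{flux} follows from the definition of $F$ and from $z_+^2-z_-^2=4\,\delta q\,\delta b$.
\end{proof}

\section{A criterion for nonlinear stability}\label{S3}

Let $J$ be a finite disjoint union of compact intervals, and let $\D J$ be the set of their endpoints. Put $\nu=-1$ at left endpoints and $\nu=1$ at right endpoints. We consider
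\begin{subequations}\label{sys}
\begin{gather}
r_t+\Lambda(y,r,\xi)r_y+B(y,r,\xi)r=0\qquad(y\in J),\label{sysa}\\
(r_\inn,\dot\sigma)=\Phi(\xi),\qquad \xi:=(r_\out,\sigma).\label{sysb}
\end{gather}
\end{subequations}
Here $\Lambda$ is diagonal, the functions $\Lambda$, $B$, $\Phi$ are $C^2$ near $(r,\xi)=0$, and $\Phi(0)=0$. The scalar unknown $\sigma(t)$ may be absent. We write $\bar\Lambda=\diag(\lambda_+,\lambda_-)$ and $\bar B$ for the coefficients at $(r,\xi)=0$, and we assume $\lambda_\pm\ne0$ on $\D J$. The vector $r_\inn(t)$ lists the incoming boundary values, namely those $r_\pm(t,y)$ with $y\in\D J$ and $\nu\lambda_\pm(y)<0$. The vector $r_\out(t)$ lists the others.

A \emph{solution} on $[0,T]$ is required to satisfy $r\in\X(T)$ and $\xi\in H^2(0,T)$. By \eqref{sysb}, it then has $r_\inn\in H^2(0,T)$ and $\sigma\in H^3(0,T)$. Data are \emph{compatible} if the condition on $r_\inn$ and its first time derivative hold at $t=0$, with $r_t$ and $\dot\sigma$ computed from \eqref{sys}. We set
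\[
N(t):=\|r(t)\|_{H^2(J)}+|\sigma(t)| .
\]

\begin{thm}\label{crit}
Assume the following, with $F$ and $D$ as in \eqref{FD}.
\begin{enumerate}
\item[\rm(H1)] Each of $\lambda_\pm$ has a positive derivative wherever it vanishes.
\item[\rm(H2)] There is a diagonal $P\in C^1(J)$ such that $P$ and $D$ are positive definite on $J$.
\item[\rm(H3)] There is $\beta>0$ such that
\[
\mathcal B:=\sum_{\D J}\nu F-2\beta s\dot s,\qquad\text{where }(v_\inn,\dot s):=\Phi'(0)(v_\out,s),
\]
is a positive definite quadratic form in $(v_\out,s)$. If $\sigma$ is absent, so are $s$ and $\dot s$.
\end{enumerate}
Then all compatible data with $N(0)$ sufficiently small give rise to a global solution of \eqref{sys}. It is unique among $C^1$ solutions, $N(t)\le Ce^{-ct}N(0)$, and $\xi\in H^2(0,\infty)$.
\end{thm}

\begin{rem}\label{back}
In Sections~\ref{S4}--\ref{S6} we bring the nozzle problem into the form \eqref{sys} by the implicit function theorem. The original and the solved boundary conditions are then regular equations for the same submanifold in the space of boundary values and $\sigma$. Compatibility means that the initial point lies on this submanifold and the initial velocity is tangent to it, so the two notions of compatibility agree. Moreover, $\dot\sigma$ and the boundary values of $f$ are $C^2$ functions of $\xi$ that vanish at $0$. In view of \eqref{change}, Theorem~\ref{crit} thus gives exponential stability as defined in Section~1.
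\end{rem}

The theorem follows from a local existence lemma, proved in Appendix~\ref{AppB}, and an a priori estimate.

\begin{lem}\label{local}
There are $\ve_1,T_1>0$ such that all compatible data with $N(0)\le\ve_1$ give rise to a solution on $[0,T_1]$. It is unique among $C^1$ solutions.
\end{lem}

\begin{pro}\label{apriori}
Assume {\rm(H1)--(H3)}. There are $\ve,c>0$ and $C_1\geq1$, independent of $T$, such that every solution with $N\le\ve$ on $[0,T]$ satisfies
\[
N(t)\le C_1e^{-ct}N(0)\quad(0\le t\le T),\qquad \|\xi\|_{H^2(0,T)}\le C_1N(0).
\]
\end{pro}

\begin{proof}[Proof of Theorem~\ref{crit}]
Let $C_1N(0)<\min\{\ve,\ve_1\}$. Since $N$ is continuous, Proposition~\ref{apriori} shows that $N$ never reaches $\ve$, and hence that $N\le C_1N(0)$ as long as the solution exists. The state at each time is compatible. Lemma~\ref{local} therefore continues the solution indefinitely by overlapping steps of length $T_1$, and Proposition~\ref{apriori} applies for every $T$.
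\end{proof}

In the rest of this section we assume (H1)--(H3) and consider a solution with $N\le\ve$, where $\ve$ is sufficiently small. Differential inequalities are understood for almost every $t$.

\subsection{Basic estimates}

Subscripts on $\Lambda$ and $B$ will denote total derivatives along the solution. Sobolev's inequality and \eqref{sys} give $|r|+|r_y|+|r_t|+|\xi|+|\dot\xi|\le CN$. Therefore
\begin{equation}\label{coef}
\begin{gathered}
|\Lambda-\bar\Lambda|+|\Lambda_y-\bar\Lambda'|+|B-\bar B|+|\Lambda_t|+|B_t|\le C\ve,\qquad |B_y|\le C,\\
|\Lambda_{tt}|+|B_{tt}|\le C(N+|r_{tt}|+|\ddot\xi|),\qquad |\Lambda_{yy}|+|B_{yy}|\le C(1+|r_{yy}|).
\end{gathered}
\end{equation}
Differentiating \eqref{sysa} once in $y$ and once in $t$, we see that $r_{ty}+\Lambda r_{yy}$ and $r_{tt}-\Lambda^2r_{yy}$ are continuous functions, and that
\begin{equation}\label{trade}
|r_t|+|r_{ty}+\Lambda r_{yy}|+|r_{tt}-\Lambda^2r_{yy}|\le C(|r|+|r_y|).
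\end{equation}
In particular, all derivatives of $r$ of order at most two have $L^2$ norm at most $CN$. We put
\[
L:=\D_t+\Lambda\D_y+\bar B,\qquad E[v]:=\int_JPv\cdot v\,dy .
\]

\begin{lem}\label{basic}
Let $v\in C([0,T];L^2(J))$ and $Lv\in L^2((0,T)\times J)$. Then $v$ has traces in $L^2(0,T)$ on $\D J$, the function $E[v]$ is absolutely continuous, and
\[
\frac d{dt}E[v]+c\|v\|^2+\sum_{\D J}\nu\,P\Lambda v\cdot v\le2\int_JPv\cdot Lv\,dy .
\]
\end{lem}

\begin{proof}
Multiply $Lv$ by $2Pv$ and integrate by parts. Since $P$ and $\Lambda$ are diagonal, this is justified by applying Lemma~\ref{trace} to each component. The matrix of the interior term is $P\bar B+\bar B^\top P-(P\Lambda)_y=D+O(\ve)$, which is uniformly positive definite by (H2).
\end{proof}

\subsection{Estimates of the derivatives}

We apply Lemma~\ref{basic} to $r$, $r_t$, $r_{tt}$ and $r_{yy}$. Set
\[
E_0:=\sum_{k=0}^2\bigl(E[\D_t^kr]+\beta|\sigma^{(k)}|^2\bigr),\qquad Z:=|\xi|^2+|\dot\xi|^2+|\ddot\xi|^2 .
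\]

\begin{lem}\label{time}
We have $\dot E_0+c\,(\|r\|^2+\|r_{tt}\|^2+Z)\le C\ve N^2$.
\end{lem}

\begin{proof}
Let $v=\D_t^kr$ with $k=0,1,2$. By \eqref{sysa}, the function $-Lv-(B-\bar B)v$ equals, respectively,
\[
0,\qquad \Lambda_tr_y+B_tr,\qquad 2\Lambda_tr_{ty}+2B_tr_t+\Lambda_{tt}r_y+B_{tt}r .
\]
Hence $\|Lv\|\le C\ve(N+Z^{1/2})$ by \eqref{coef}. Differentiating \eqref{sysb} $k$ times gives
\begin{equation}\label{bck}
(v_\inn,\sigma^{(k+1)})=\Phi'(0)(v_\out,\sigma^{(k)})+O(\ve Z^{1/2}).
\end{equation}
Thus (H3) yields
\[
\sum_{\D J}\nu\,P\Lambda v\cdot v\ge\frac d{dt}\bigl(\beta|\sigma^{(k)}|^2\bigr)+c|\xi^{(k)}|^2-C\ve Z .
\]
We insert both estimates into Lemma~\ref{basic}, sum over $k$, and absorb the terms $C\ve Z$.
\end{proof}

By \eqref{trade}, $r_{tt}$ controls $r_{yy}$ except near a zero of $\lambda_\pm$. There (H1) supplies a favorable sign.

\begin{lem}\label{space}
We have $\frac d{dt}E[r_{yy}]+c\|r_{yy}\|^2\le C(\|r\|^2+\|r_{tt}\|^2+Z)$.
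\end{lem}

\begin{proof}
Let $w:=r_{yy}$ and $e:=|r|+|r_y|+\ve|w|$. Differentiating \eqref{sysa} twice in $y$ and using \eqref{coef} and \eqref{trade}, we find
\[
Lw=-2\bar\Lambda'w+O(e),\qquad \bar\Lambda^2w=r_{tt}+O(e).
\]
By (H1), $\lambda_\pm$ has no zero on the compact set where $\lambda_\pm'\le0$. Hence $-\lambda_\pm'\le C\lambda_\pm^4$ on $J$, and
\[
Pw\cdot Lw\le C|\bar\Lambda^2w|^2+Ce|w|\le C(|r_{tt}|^2+e^2+e|w|).
\]
On $\D J$ the matrix $\Lambda$ is invertible, and \eqref{trade} holds for the traces by Lemma~\ref{trace}. There \eqref{sysa}, \eqref{trade} and \eqref{bck} give
\[
|w|\le C(|r|+|r_t|+|r_{tt}|)\le CZ^{1/2}.
\]
Lemma~\ref{basic} and Young's inequality now show that
\[
\frac d{dt}E[w]+c\|w\|^2\le C(\|r\|^2+\|r_y\|^2+\|r_{tt}\|^2+Z).
\]
The term $\|r_y\|^2$ is removed by the interpolation inequality $\|r_y\|^2\le\theta\|w\|^2+C_\theta\|r\|^2$ with $\theta$ small.
\end{proof}

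\subsection{Proof of the a priori estimate}

\begin{proof}[Proof of Proposition~\ref{apriori}]
Let $\mathcal E:=E_0+\eta E[r_{yy}]$, where $\eta>0$ is small and independent of $\ve$. Lemmas~\ref{time} and~\ref{space} give
\[
\dot{\mathcal E}+c\,(\|r\|^2+\|r_{yy}\|^2+Z)\le C\ve N^2 .
\]
Now $N^2$ is comparable to $\|r\|^2+\|r_{yy}\|^2+\sigma^2$, and $\sigma^2\le Z$. It is also comparable to $\mathcal E$, because $\|r_t\|+\|r_{tt}\|+|\dot\sigma|+|\ddot\sigma|\le CN$. For small $\ve$ we conclude that
\[
\dot{\mathcal E}+c\,(\mathcal E+Z)\le0 .
\]
Integration gives both assertions.
\end{proof}

\section{Subsonic problem}\label{S4}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
We apply Theorem~\ref{crit} to \eqref{diag} on $J=\bar I$, without $\sigma$. The incoming values are $r_+(t,x_1)$ and $r_-(t,x_2)$. By \eqref{z}, we have $\delta q=\gamma(\lambda_+v_+-\lambda_-v_-)/2$. The implicit function theorem therefore solves the inlet condition $q=Q$ for $r_+$. The exit condition $\rho=\rho_+$ is exactly $r_-=r_+$. So the problem has the form \eqref{sys}.

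Condition (H1) is vacuous, and (H2) holds by Proposition~\ref{weight}\,(i) for every $x_*>x_2$. At the inlet the linearized condition is $\delta q=0$, and $\mu<1$. Thus \eqref{flux} gives
\begin{equation}\label{inlet}
-F(x_1)=\frac{W\mu}{1-\mu}\,z_-^2\ge c\,v_-(x_1)^2 .
\end{equation}
At the exit $v_-=v_+$. Since $\lambda_+>|\lambda_-|$ and $\mu(x_2)\to0$ as $x_*\to\infty$, we can fix $x_*$ so large that
\begin{equation}\label{exit}
F(x_2)=W\Bigl(\lambda_+^2-\frac{\lambda_-^2}{1-\mu}\Bigr)v_+^2\ge c\,v_+(x_2)^2 .
\end{equation}
This proves (H3), and Remark~\ref{back} completes the proof.
\end{proof}

\section{Transonic problem 1: a sonic point}\label{S5}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
Again $J=\bar I$ and $\sigma$ is absent. The only incoming value is $r_+(t,x_1)$, and the inlet condition is solved for it as before. Condition (H1) is Lemma~\ref{sonic}, and (H2) is Proposition~\ref{weight}\,(ii). Since $\mu(x_1)<1$, the bound \eqref{inlet} still holds. Since $\mu(x_2)>1$, the first formula in \eqref{flux} gives $F(x_2)\ge c|v(x_2)|^2$. This proves (H3), and Theorem~\ref{crit} and Remark~\ref{back} apply.
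\end{proof}

\section{Transonic problem 2: a sonic point and a shock}\label{S6}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
We first reduce the problem to \eqref{sys}. Define $r$ on each side of the shock from the corresponding stationary branch. In the coordinates \eqref{coord}, the system \eqref{diag} becomes
\begin{equation}\label{moved}
r_t+\frac{\Lambda(y+\sigma\chi,r)-\dot\sigma\chi\,\mathrm{id}}{1+\sigma\chi'}\,r_y+B(y+\sigma\chi,r)\,r=0\qquad(y\in J).
\end{equation}
The incoming values are $r_+(t,x_1)$, $r_+(t,\bar d+0)$ and $r_-(t,x_2)$. The first and the last are treated as in Section~\ref{S4}.

The conditions \eqref{RH} are two $C^3$ equations in $\dot\sigma$, $\sigma$ and $r(t,\bar d\pm0)$. Both stationary branches satisfy $\bar q=Q$ and $\bar\Pi'=A_xp(\bar\rho)$. Writing $s$ and $\dot s$ for the variations of $\sigma$ and $\dot\sigma$, we obtain the linearized conditions
\begin{equation}\label{RHlin}
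\jump{\bar n}\,\dot s=\jump{\delta q},\qquad \jump{\delta\Pi}+A_x(\bar d)\jump{p(\bar\rho)}\,s=0 .
\end{equation}
Here, by \eqref{z},
\[
\delta\Pi=\bar u\,\delta q+\bar n\,\delta b=\tfrac12\gamma\,(\lambda_+^2v_+-\lambda_-^2v_-).
\]
We have $\jump{\bar\rho}\ne0$, since otherwise $\bar u$ and $\bar a$ would be continuous, contrary to the Lax condition. As $p$ is increasing, it follows that $\jump{p(\bar\rho)}\jump{\bar n}>0$. The second equation in \eqref{RHlin} determines $v_+(\bar d+0)$, and the first then determines $\dot s$. Hence the implicit function theorem solves \eqref{RH} for $r_+(t,\bar d+0)$ and $\dot\sigma$ as functions of $\xi$. Substituting the expression for $\dot\sigma$ into \eqref{moved}, we arrive at a system \eqref{sys} with $\bar\Lambda$ and $\bar B$ given by \eqref{Bbar}. The Lax inequalities are strict, so they persist for small solutions.

On $J_1$ we use $\omega$ times the weight of Proposition~\ref{weight}\,(ii), where $\omega>0$ is a large constant. On $J_2$ we use the weight of Proposition~\ref{weight}\,(i), with $x_*$ so large that \eqref{exit} holds. This gives (H2), and (H1) is Lemma~\ref{sonic}.

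It remains to check (H3). We have
\[
\mathcal B=\omega\mathcal B_1+\mathcal B_2,\qquad \mathcal B_2:=F(x_2)-F(\bar d+0)-2\beta s\dot s .
\]
Exactly as in Section~\ref{S5}, $\mathcal B_1$ is a positive definite form in the three outgoing values on $\D J_1$. By Young's inequality and the freedom in $\omega$, it suffices to show that $\mathcal B_2$ is positive definite on the subspace where these three values vanish. On this subspace, with all one-sided values taken at $\bar d+0$, the conditions \eqref{RHlin} read
\begin{equation}\label{RH0}
\delta q=\jump{\bar n}\,\dot s,\qquad -\bar n\,\delta b=\bar u\,\delta q+A_x\jump{p(\bar\rho)}\,s .
\end{equation}
We choose
\[
\beta:=\frac{2W}{\bar n}\,A_x\jump{p(\bar\rho)}\jump{\bar n},
\]
which is positive because $A_x(\bar d)>0$. The second formula in \eqref{flux} then gives
\[
\mathcal B_2=F(x_2)+W\Bigl(\frac{4\bar u}{\bar n}\,(\delta q)^2+\frac{\mu}{1-\mu}\,z_-^2\Bigr)\Big|_{\bar d+0}\ \ge0 .
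\]
Suppose that $\mathcal B_2=0$. Then $v_+(x_2)=0$ by \eqref{exit}, and $\delta q=z_-=0$ at $\bar d+0$. By \eqref{z} we get $v_-=\delta b=0$ there, and then \eqref{RH0} gives $s=0$. This proves (H3), and Theorem~\ref{crit} and Remark~\ref{back} apply.
\end{proof}

\appendix

\section{Traces for a transport equation}\label{AppA}

Since \eqref{sysa} is diagonal, only scalar transport equations are needed. By an affine change of variable, we take each component of $J$ to be $[0,1]$. In both appendices $\Omega:=(0,T)\times(0,1)$, and $\lambda\in C^1(\bar\Omega)$ has no zero on the sides $y=0,1$.

\begin{lem}\label{trace}
Let $w\in C([0,T];L^2(0,1))$ and $h:=w_t+\lambda w_y\in L^2(\Omega)$. Then $w$ has traces in $L^2(0,T)$ at $y=0,1$. For $\theta\in C^1([0,1])$, the function $\int_0^1\theta w^2dy$ is absolutely continuous, and
\begin{equation}\label{ident}
\frac d{dt}\int_0^1\theta w^2dy+\bigl[\theta\lambda w^2\bigr]_{y=0}^{y=1}=\int_0^1\bigl((\theta\lambda)_yw^2+2\theta wh\bigr)dy .
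\end{equation}
The traces are limits of averages in $y$. They therefore agree with the boundary values of continuous functions, and they commute with $\D_t$ and with multiplication by $C^1$ functions.
\end{lem}

\begin{proof}
For $w\in H^1(\Omega)$, \eqref{ident} is an integration by parts. In general we mollify, following Friedrichs \cite{Fr}. A partition of unity in $y$ splits $w$ into two pieces, each vanishing near one end. Consider the piece vanishing near $y=1$, extend it by zero to $y>1$, and put
\[
w^\eta(t,y):=\int w(t,y+\eta\zeta)\varphi(\zeta)\,d\zeta,\qquad \varphi\in C_c^\infty(0,1),\quad\int\varphi=1 .
\]
We have $w^\eta\in H^1(\Omega)$, because $w_t=h+\lambda_yw-(\lambda w)_y$. Also $w^\eta\to w$ in $C([0,T];L^2)$ as $\eta\to0$. The commutators $w\mapsto\lambda\D_yw^\eta-(\lambda w_y)^\eta$ are uniformly bounded on $L^2$, since $\lambda$ is Lipschitz, and they tend to zero on smooth functions. Hence $(\D_t+\lambda\D_y)w^\eta\to h$ in $L^2(\Omega)$.

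As $\lambda(t,0)$ has a fixed sign, \eqref{ident} for $w^\eta-w^{\eta'}$ shows that $w^\eta(\cdot,0)$ is a Cauchy family in $L^2(0,T)$. Its limit is the trace. The other piece is treated symmetrically. Passing to the limit in the time integral of \eqref{ident} for the sum of the two mollified pieces proves the lemma.
\end{proof}

\section{Local solvability}\label{AppB}

We use the norms
\[
\tn{h}:=\|h\|_{C^1(\bar\Omega)}+\sup_{0\le t\le T}\|h_{yy}(t)\|,\qquad |g|_T:=\|g\|_{C^1([0,T])}+\|\ddot g\|_{L^2(0,T)},
\]
and we begin with the scalar linear problem
\begin{equation}\label{scalar}
v_t+\lambda v_y=h,\qquad v|_{t=0}=v^0,\qquad v_\inn=g .
\end{equation}
The value $g$ is prescribed at those ends, if any, where $\nu\lambda<0$.

\begin{lem}\label{linear}
Let $C_0\ge1$ and $C_0T<1$. Assume that $\tn{\lambda}\le C_0$, that $|\lambda|\ge1/C_0$ at $y=0,1$, and that $\tn{h}<\infty$. Let $v^0\in H^2(0,1)$ and $g\in H^2(0,T)$ satisfy $g=v^0$ and $\dot g=h-\lambda v^0_y$ at the inflow corners on $t=0$. Then \eqref{scalar} has a unique $C^1$ solution. It belongs to $\X(T)$, its outgoing boundary values $v_\out$ do not depend on $g$, and
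\[
|v_\out|_T\le C\mathcal R,\qquad \tn{v}\le C(\mathcal R+|g|_T),
\]
where $\mathcal R:=\|v^0\|_{H^2}+\|h(0)\|_{L^\infty}+\sqrt T\,\tn{h}$ and $C$ depends only on $C_0$.
\end{lem}

\begin{proof}
Extend $\lambda$ and $h$ to $y\in\mathbb R$ with the same regularity and bounded support. Let $Y(t,\alpha)$ be the flow of $\lambda$, with $Y(0,\alpha)=\alpha$. The labels $\alpha$ of the characteristics that meet $\bar\Omega$ form a compact interval $\mathcal A$. The entrance time $\tau(\alpha)$ vanishes on $[0,1]$. On the part of $\mathcal A$ beyond an inflow end, it is a $C^1$ diffeomorphism onto $[0,T]$.

Integration along characteristics determines $v$. The function $V(t,\alpha):=v_y(t,Y(t,\alpha))$ solves
\begin{equation}\label{V}
V_t+\lambda_y(t,Y)\,V=h_y(t,Y).
\end{equation}
Its value at $t=\tau(\alpha)$ is $v^0_y$ or $(h-\dot g)/\lambda$, evaluated at the entrance point. By the corner conditions, the entrance values of $v$ and $V$ are continuous in $\alpha$, and that of $V$ belongs to $H^1(\mathcal A)$. Thus $v\in C^1(\bar\Omega)$. Since $\|h\|_{L^\infty}\le\mathcal R$, integration along characteristics also gives
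\begin{equation}\label{C1}
\|v\|_{C^1}\le C(\mathcal R+\|g\|_{C^1}).
\end{equation}

The coefficients of \eqref{V} are continuous and belong to $L^2(0,T;H^1(\mathcal A))$, and $\tau$ is Lipschitz. Variation of constants therefore defines $V$ on all of $[0,T]\times\mathcal A$ as an element of $C([0,T];H^1(\mathcal A))$. The diffeomorphisms $Y(t,\cdot)^{-1}$ depend continuously on $t$ in $C^1$, so $w:=v_{yy}\in C([0,T];L^2)$. Differentiating \eqref{scalar} gives $v_{ty}=h_y-\lambda_yv_y-\lambda w$ and
\begin{gather}
v_{tt}=\lambda^2w+h_t-\lambda h_y+(\lambda\lambda_y-\lambda_t)v_y,\label{vtt}\\
w_t+\lambda w_y=h_{yy}-2\lambda_yw-\lambda_{yy}v_y .\label{weq}
\end{gather}
In particular $v\in\X(T)$. Applying Lemma~\ref{trace} and Gronwall's inequality to \eqref{weq}, we get
\[
\sup_t\|w(t)\|+\|w_\out\|_{L^2(0,T)}\le C\bigl(\mathcal R+\|v\|_{C^1}+\|w_\inn\|_{L^2(0,T)}\bigr).
\]
The trace of \eqref{vtt} expresses $w_\inn$ through $\ddot g$, and $\ddot v_\out$ through $w_\out$. Together with \eqref{C1}, this gives $\tn{v}+|v_\out|_T\le C(\mathcal R+|g|_T)$.

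Finally, no characteristic joins the two ends, because $C_0T<1$. Hence $v_\out$ does not depend on $g$. To estimate it we may replace $g$ by $g(0)+t\dot g(0)$, whose norm is at most $C\mathcal R$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{local}]
Consider pairs $(\tilde r,\tilde\sigma)$ that take the given initial values and satisfy
\begin{equation}\label{ball}
\tn{\tilde r}+\|\tilde\sigma\|_{C^1}\le\ve_2 .
\end{equation}
Let $\tilde\Lambda$ and $\tilde B$ be the coefficients evaluated at such a pair. We fix $\ve_2$ so small that they are defined, and that on $\D J$ the diagonal entries of $\tilde\Lambda$ keep the signs of $\lambda_\pm$ and stay away from zero. These entries then satisfy the bounds in Lemma~\ref{linear} with a constant $C_0$ independent of $T$. For small $T$, define $(r,\sigma)$ by the given initial values and
\begin{equation}\label{iter}
r_t+\tilde\Lambda r_y=-\tilde B\tilde r,\qquad (r_\inn,\dot\sigma)=\Phi(r_\out,\sigma).
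\end{equation}

This problem is solved in four steps. Lemma~\ref{linear} gives $r_\out$, which does not depend on $r_\inn$. The ordinary differential equation in \eqref{iter} gives $\sigma$. The boundary relation gives $r_\inn$. Lemma~\ref{linear} then gives $r$. Its corner conditions are exactly the compatibility conditions, since $\tilde\Lambda$ and $\tilde B\tilde r$ at $t=0$ depend only on the data.

We have $\mathcal R\le C(N(0)+\sqrt T)$, and $\Phi$ is $C^2$ with $\Phi(0)=0$. If $N(0)+\sqrt T$ is small, the four steps therefore yield
\[
\tn{r}+|\xi|_T\le C\bigl(N(0)+\sqrt T\bigr)\le\ve_2 .
\]
Starting from the pair that is constant in time, we obtain a sequence $(r^k,\sigma^k)$ satisfying \eqref{ball}.

Let $e_k:=\sup|r^{k+1}-r^k|+\sup|\sigma^{k+1}-\sigma^k|$. The components of $r^{k+1}-r^k$ solve transport equations with zero initial values and right-hand sides $O(e_{k-1})$. Integrating along characteristics in the same four steps, we find $e_k\le CTe_{k-1}$. Thus the sequence converges uniformly if $T$ is small. By \eqref{ball} and interpolation, $r^k_y$ converges uniformly too. By \eqref{iter}, so do $r^k_t$ and $\dot\sigma^k$.

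The limit satisfies \eqref{ball} and solves \eqref{sys}. It is thus a fixed point of \eqref{iter}, and Lemma~\ref{linear} shows that $r\in\X(T)$ and $\xi\in H^2(0,T)$. Finally, the estimate for $e_k$ applies equally to the difference between this solution and any other $C^1$ solution. If the two agree at some time, they therefore agree for a short time afterwards. Uniqueness follows by continuity.
\end{proof}

\end{document}
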